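# On Cross-Validated LASSO for Predictive Regression with Many Unit Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when LASSO tuned by $K$-fold cross validation is consistent in a sparse Gaussian predictive regression with more unit root regressors than observations. The answer depends on how the folds are formed and on the multiple correlation $\rho$ between the regression error and the innovations of the regressors. With $K\ge5$ randomly assigned folds, the estimator is consistent if and only if $\rho^2\le K/\{3(K-1)\}$. Above this threshold, cross validation reports predictability that does not exist, although the errors are serially independent. With contiguous blocks, the estimator is consistent for every $\rho$, and it estimates $s$ nonzero coefficients at the optimal rate $s/n$ up to logarithms. The threshold comes from an asymptotic equivalence between LASSO and a regression with a Kalman-smoothed stochastic trend. All results cover both plain and standardized LASSO.

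## 1 Introduction

A machine learning forecast depends on its tuning parameter, which in practice is usually chosen by cross validation (CV). With time series, the researcher must also decide how to form the folds. She can assign dates at random, as most software does by default, or cut the sample into contiguous blocks. A common view is that random folds are harmless when the regression errors are serially uncorrelated.

Predictive regressions in macroeconomics and finance have features that put this view to the test. The candidate predictors are numerous and persistent, and their innovations can be strongly correlated with the regression error. For stock returns and the dividend-price ratio, the correlation is about $-0.95$ (Stambaugh, 1999; Campbell and Yogo, 2006). Mei and Shi (2024) proved that LASSO (Tibshirani, 1996) is consistent when the number $p$ of unit root regressors exceeds the sample size $n$, provided that the penalty follows a prescribed rate. Their numerical work uses CV, and they leave its theory as an open problem.

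This paper solves that problem for unit root regressors with i.i.d. Gaussian innovations. Let $\rho$ be the multiple correlation between the error and these innovations. For $K\ge5$ random folds, cross-validated LASSO is consistent if and only if
$$\rho^2\le\frac{K}{3(K-1)}.$$
With ten folds the boundary is $|\rho|\approx0.61$. Beyond it, the coefficient error stays away from zero. The CV estimate of the forecast error then falls below the variance of the unpredictable shock, while the true forecast error stays above it. For example, if $\rho^2=0.9$ and the outcome is white noise, ten-fold CV reports an $R^2$ of at least 34% in the limit.

Blocked folds are valid for every $\rho$. With $s$ active regressors, they deliver an $L_2$ error of order $s/n$ up to logarithms, which cannot be improved even if the active set is known. Ignoring logarithms, this data-driven rate is faster by $\sqrt s$ than the bound of Mei and Shi (2024).

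The threshold follows from a description of what LASSO does with irrelevant random walks. Over a wide range of penalties it combines them into a stochastic trend, and this trend is asymptotically the Kalman smoother of a local level model. A smoother is two-sided. It therefore carries information about a held-out error from later regressors back to the held-out date.

The literature on LASSO with persistent regressors includes Smeekes and Wijler (2021) and Lee, Shi and Gao (2022) for $p<n$, and Wijler (2022) and Mei and Shi (2024) for $p>n$. Gao, Lee, Mei and Shi (2024) develop inference, and Chen, Liao, Mei and Shi (2026) handle cointegration by folded concave penalties. These theories take the order of the penalty as given. Our frequency decomposition of the design follows Smeekes and Wijler (2021) and Mei and Shi (2024).

For independent observations, Chetverikov, Liao and Chernozhukov (2021) show that cross-validated LASSO is nearly rate optimal. We borrow their use of the degrees of freedom formula. For time series, CV is known to fail when the errors are autocorrelated (Hart, 1991). Bergmeir, Hyndman and Koo (2018) justify ordinary CV for stationary autoregressions with uncorrelated errors, and Goulet Coulombe et al. (2022) recommend it for macroeconomic forecasting on empirical grounds. Lusompa (2025) shows that a finite sample bias remains under martingale-type errors. In our setting the bias survives in the limit and can destroy consistency.

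The smoother representation also has antecedents. Phillips (1998) shows that many independent random walks can represent a trend. Nagel (2025) observes that ridgeless regression on features of persistent predictors behaves like an average of recent outcomes. Wang, Donhauser and Yang (2022) show, for independent data, that $L_1$ interpolation can absorb noise with vanishing $L_2$ error.

Section 2 defines the estimators, Section 3 states the results, and Section 4 concludes. Proofs are in the Appendix.

## 2 LASSO and Cross Validation

Write $[n]=\{1,\dots,n\}$ and $L=\log n$. For a set $I$ of dates, let $\langle f,g\rangle_I=\sum_{t\in I}f_tg_t$ and $\|f\|_I^2=\langle f,f\rangle_I$. Positive constants $c,C$ may depend on the fixed quantities in the assumptions, but not on $n$, $s$ or the regression coefficients. We write $a_n\lesssim b_n$ if $a_n\le Cb_n$ for large $n$, and $a_n\asymp b_n$ if the reverse also holds. We write $a_n\lessapprox b_n$ if $a_n\le L^Cb_n$ for large $n$. "With probability approaching one" is abbreviated w.p.a.1.

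### 2.1 Formulations

The sample is $(y_t,x_t)_{t\in[n]}$, where $x_t=X_{t-1}\in\mathbb R^p$. The LASSO fit on $I\subset[n]$ is
$$(\widehat\alpha,\widehat\beta)=\arg\min_{\alpha,\beta}\Big\{\frac1{2|I|}\sum_{t\in I}(y_t-\alpha-x_t^\top\beta)^2+\frac\lambda n\sum_{j=1}^pw_j|\beta_j|\Big\}.\tag{1}$$
Plain LASSO (Plasso) takes $w_j=1$. Standardized LASSO (Slasso) takes $w_j=\widehat\sigma_j\sqrt{L/n}$, where $\widehat\sigma_j$ is the sample standard deviation of regressor $j$ over $I$. The factor $\sqrt{L/n}$ only rescales $\lambda$, so that one statement covers both estimators. In our model the solution is almost surely unique and has linearly independent active columns (Tibshirani, 2013).

### 2.2 Choice of the Tuning Parameter

Fix $K\ge2$, assume that $K$ divides $n$, and put $q=1-1/K$. Partition $[n]$ into sets $V_1,\dots,V_K$ of equal size. The folds are *random* if the partition is uniformly distributed and independent of the data. They are *blocked* if each $V_k$ is an interval. With $(\widehat\alpha_{-k},\widehat\beta_{-k})$ the fit on $[n]\setminus V_k$, define
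$$\mathrm{CV}(\lambda)=\frac1n\sum_{k=1}^K\sum_{t\in V_k}(y_t-\widehat\alpha_{-k}-x_t^\top\widehat\beta_{-k})^2.$$
Let $\widehat\lambda$ minimize this criterion over the grid $\Lambda=\{a^j:j\in\mathbb Z\}\cap[n^{-R},n^R]$, where $a>1$ and $R\ge1$ are fixed. The estimator $(\widehat\alpha^{\rm cv},\widehat\beta^{\rm cv})$ is the fit on $[n]$ at $\widehat\lambda$, and $\widehat y_t=\widehat\alpha^{\rm cv}+x_t^\top\widehat\beta^{\rm cv}$.

## 3 Theory

### 3.1 Unit Root Regressors

The data are generated by
$$y_t=\alpha^*+X_{t-1}^\top\beta^*+u_t,\qquad X_t=X_{t-1}+e_t.\tag{2}$$
The intercept absorbs the initial value, so we set $X_0=0$. Write $y_t^*=y_t-u_t$ for the conditional mean.

**Assumption 1.** The vectors $(e_t^\top,u_t)$ are i.i.d. centered Gaussian with $\mathrm{var}(u_t)=1$. The eigenvalues of $\Omega=\mathrm{var}(e_t)$ lie between two positive constants. With $b=\Omega^{-1}\mathbb E(e_tu_t)$, the number $\rho^2=b^\top\Omega b\in[0,1)$ does not depend on $n$.

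**Assumption 2.** For a constant $\zeta>0$, we have $n^{1+\zeta}\le p\le n^{1/\zeta}$, $\|\beta^*\|_0\le s$ with $1\le s\le n^{1/2-\zeta}$, and $\|b\|_1\le n^{1/2-\zeta}$.

The model is correctly specified, and $u_t$ is independent of everything dated $t-1$ or earlier. The sizes of the nonzero coefficients are unrestricted. Every result below holds for Plasso and for Slasso.

### 3.2 LASSO as a Kalman Smoother

Call $I=\{t_1<\dots<t_N\}\subset[n]$ *admissible* if it is independent of the data and $N\ge n/(2K)$. Define the $(N-1)\times N$ difference matrix $D$ by
$$(D\mu)_i=(\mu_{t_{i+1}}-\mu_{t_i})/\sqrt{t_{i+1}-t_i}.$$
Let $\xi_t=b^\top x_t$. For $\kappa>0$, let $(\widehat d,\mu)$ minimize
$$\|u+d\xi-\mu\|_I^2+\kappa^{-1}\|D\mu\|_2^2,\tag{3}$$
and let $r^\kappa=u+\widehat d\xi-\mu$ be the residual. This infeasible regression has one regressor and a random walk intercept with signal-to-noise ratio $\kappa$. Put
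$$S=(\mathrm{Id}+DD^\top/\kappa)^{-1},\qquad d_I(\kappa)=\frac{\mathrm{tr}(SDD^\top)}{2\,\mathrm{tr}(S)}.$$
If $b=0$, set $\widehat d=d_I(\kappa)$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold and $I$ is admissible. For every $M>0$ there is $\kappa_0>0$ such that the following holds w.p.a.1. To each $\lambda\in[n^{-R},M\sqrt{nL}]$ there corresponds a $\kappa\ge\kappa_0$ for which the fit (1) and its residual $r$ satisfy*
$$\|\widehat\beta-\beta^*+d_I(\kappa)b\|_2\lesssim L^{-1/6},\qquad \frac1n\|r-r^\kappa\|_I^2\lesssim L^{-2/3},\qquad\|\widehat\beta-\beta^*\|_1\lesssim\sqrt n.$$
*With constants that do not depend on $M$,*
$$\lambda\asymp\sqrt{nL}\,\min(\kappa^{-1/4},\kappa^{-1}),\qquad d_I(\kappa)\asymp\min(\sqrt\kappa,1).\tag{4}$$

Thus the irrelevant regressors receive coefficients of vanishing Euclidean norm, yet together they reproduce the trend $\mu$. The term $-d_I(\kappa)b$ is a Stambaugh bias. In fixed dimension that bias has order $1/n$, and here it has order one.

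*Remark 1.* Suppose instead that $u$ is a standard Gaussian random walk independent of the regressors, and put $b=0$. The proof applies with (4) omitted, because the facts it needs about $u$ are listed in (A.9) and remain true. Hence LASSO with $\lambda\in[n^{-R},M\sqrt{nL}]$ is consistent even in this spurious regression.

### 3.3 Random Folds

To describe the limit of the CV criterion, let $(\iota_t)_{t\in\mathbb Z}$ be i.i.d. Bernoulli$(q)$. Consider a random walk with increment variance $\kappa$ and a diffuse level, observed with unit noise variance at the dates where $\iota_t=1$. Let $(H_t)$ be the weights of the Kalman smoother of its value at date 0 from the observations at $t\ne0$. Put $U_j=1\{j\ge0\}-\sum_{t\le j}H_t$. The mean squared error of the smoother is $\Gamma=\sum_tH_t^2+\kappa\sum_jU_j^2$. Define the following functions of $\kappa$:
$$A=\mathbb E\sum_tH_t^2,\qquad B=\mathbb E\sum_jU_j^2,\qquad d=\frac\kappa2\,\frac{\mathbb E\{1/(1+\Gamma)\}}{\mathbb E\{\Gamma/(1+\Gamma)\}},$$
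$$\Psi(\kappa)=A-\rho^2\{d(1+A)-d^2B\}.$$

**Proposition 1.** *Suppose Assumptions 1 and 2 hold and the folds are random. Fix $M$, and let $\kappa_k(\lambda)$ be the value in Theorem 1 for the $k$th training set. Uniformly over $\lambda\in\Lambda$ with $\lambda\le M\sqrt{nL}$,*
$$\mathrm{CV}(\lambda)=1+\frac1K\sum_{k=1}^K\Psi(\kappa_k(\lambda))+o_p(1).$$

The term $A$ is the usual cost of overfitting. The other term is an apparent gain. The held-out error $u_t$ is correlated with all later values of $\xi$, so it can be partly recovered from the gap between $\xi_t$ and a two-sided local average of $\xi$. A real forecast cannot use this gap. The next result determines which effect dominates.

**Proposition 2.** *(a) As $\kappa\downarrow0$, $\Psi(\kappa)=\frac14\sqrt{\kappa/q}\,\{1-3q\rho^2+o(1)\}$.*

*(b) If $K\ge5$ and $3q\rho^2\le1$, then $\inf_{\kappa\ge\kappa_0}\Psi(\kappa)>0$ for every $\kappa_0>0$.*

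**Theorem 2.** *Suppose Assumptions 1 and 2 hold and the folds are random.*

*(a) If $K\ge5$ and $\rho^2\le K/\{3(K-1)\}$, then*
$$\|\widehat\beta^{\rm cv}-\beta^*\|_2\overset p\to0,\qquad n^{-1}\|\widehat y-y^*\|_{[n]}^2\overset p\to0.$$

*(b) If $K\ge2$ and $\rho^2>K/\{3(K-1)\}$, there is $c>0$ such that w.p.a.1*
$$\|\widehat\beta^{\rm cv}-\beta^*\|_2\ge c,\qquad n^{-1}\|\widehat y-y^*\|_{[n]}^2\ge c,$$
$$\mathrm{CV}(\widehat\lambda)\le1-c,\qquad\mathbb E\{(y_{n+1}-\widehat y_{n+1})^2\mid\mathcal D\}\ge1+c.$$
*Here $\mathcal D$ consists of $(y_t,x_t)_{t\in[n]}$ and the folds.*

Part (b) holds for every $\beta^*$ allowed by Assumption 2, including $\beta^*=0$. The grid contains penalties at which LASSO is consistent, but CV rejects them.

*Remark 2.* As $\kappa\to\infty$ the smoother becomes linear interpolation. Let $\gamma,\gamma'$ be independent geometric distances to the nearest training dates on either side. Then
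$$A\to\mathbb E\frac{\gamma^2+\gamma'^2}{(\gamma+\gamma')^2},\qquad B\to\mathbb E\frac{\gamma\gamma'}{\gamma+\gamma'},\qquad d\to\mathbb E\frac1\gamma.$$
For $K=10$ this gives $\Psi(\infty)\approx0.511-0.950\rho^2$. At $\rho^2=0.9$, the smallest penalty in the grid already has $\mathrm{CV}(\lambda)<0.66$ w.p.a.1. This is the figure quoted in the introduction.

### 3.4 Blocked Folds

**Theorem 3.** *Suppose Assumptions 1 and 2 hold and the folds are blocked. For every $K\ge2$ and $\rho^2\in[0,1)$ there is $C$ such that w.p.a.1*
$$\|\widehat\beta^{\rm cv}-\beta^*\|_2\le\frac snL^C,\qquad\|\widehat\beta^{\rm cv}-\beta^*\|_1\le\frac{s^{3/2}}nL^C,$$
$$\frac1n\|\widehat y-y^*\|_{[n]}^2+(\widehat y_{n+1}-y^*_{n+1})^2\le\frac{s^2}nL^C.$$

No buffer between training and validation dates is needed. Up to logarithms, the in-sample bound matches that of Mei and Shi (2024), and both coefficient bounds are smaller by $\sqrt s$. The theorem also controls the one-step-ahead forecast.

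*Remark 3.* The $L_2$ rate is optimal up to logarithms. Let $b=0$ and reveal the active set. Given the regressors, least squares is minimax, and its risk is the trace of the inverse demeaned Gram matrix. In the notation of the Appendix, that matrix is $\sum_k\nu_k^{-2}g_kg_k^\top$ restricted to the active set. The terms with $k>s/2$ have expected trace $O(n^2)$. Thus $\lceil s/2\rceil$ eigenvalues sum to $O_p(n^2)$, and the risk is at least of order $s^2/n^2$.

## 4 Conclusion

With many unit root regressors, serially independent errors do not justify random-fold CV. LASSO builds a two-sided smoother from the irrelevant regressors, and CV rewards it once $\rho^2$ exceeds $K/\{3(K-1)\}$. Blocked folds avoid the problem and give nearly optimal coefficient estimates, so they are the safer choice.

The analysis assumes Gaussian i.i.d. innovations and pure unit roots. Theorem 2(b) rules out a general validity result for random folds in any larger model, whereas the positive results remain to be extended to dependent innovations and mixed regressors. Theorem 2(a) leaves out $K\le4$. The error bounds in Theorem 1 decay only logarithmically, so the transition may be gradual in samples of practical size.

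## Appendix: Proofs

For a fit on $I$, write
$$\delta=\widehat\beta-\beta^*,\qquad f_t=\widehat\alpha-\alpha^*+x_t^\top\delta,\qquad r=u-f,\qquad\lambda_I=\lambda|I|/n.$$
Let $X_I$ have rows $x_t^\top$, $t\in I$. Let $\mathcal S$ be the support of $\beta^*$, and let $\|\delta\|_w=\sum_jw_j|\delta_j|$. The Karush–Kuhn–Tucker (KKT) conditions say that $\sum_Ir_t=0$ and that $X_I^\top r$ is a subgradient of $\lambda_I\|\cdot\|_w$ at $\widehat\beta$. The excess validation loss is
$$\mathcal E(\lambda)=n\,\mathrm{CV}(\lambda)-\|u\|_{[n]}^2=\sum_k\big(\|f\|_{V_k}^2-2\langle u,f\rangle_{V_k}\big),$$
where the $k$th term uses the $k$th training fit. The sequence $\widetilde u_t=u_t-b^\top e_t$ is independent of $(e_t)$.

Besides Gaussian concentration and the Gaussian Poincaré and Anderson inequalities, we use three standard results.

* **Hanson–Wright inequality.** Let $Z_1,Z_2$ be jointly centered Gaussian with covariances of bounded operator norm, and let $Q$ be a fixed matrix. Then $|Z_1^\top QZ_2-\mathbb EZ_1^\top QZ_2|\lesssim\sqrt L\|Q\|_F+L\|Q\|_{\rm op}$, except with probability $n^{-C}$ for any prescribed $C$.
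* **Matrix deviation inequality** (Liaw et al., 2017, Theorem 1.4). Let $G$ have $m$ i.i.d. rows distributed as $g\sim\mathcal N(0,\Omega)$, and let $T$ be bounded and symmetric. With probability at least $1-2e^{-x^2}$,
$$\sup_{\eta\in T}\big|\|G\eta\|_2-\sqrt m\|\Omega^{1/2}\eta\|_2\big|\lesssim\mathbb E\sup_{\eta\in T}g^\top\eta+x\sup_{\eta\in T}\|\eta\|_2.$$
* **Degrees of freedom** (Tibshirani and Taylor, 2012). For a fixed design and a Gaussian response with covariance $\sigma^2\mathrm{Id}$, LASSO with an intercept satisfies $\sum_t\mathrm{cov}(y_t,\widehat y_t)=\sigma^2(1+\mathbb E\,\mathrm{rank})$. The rank is that of the demeaned active columns.

### A.1 Lemmas

Let $D=\sum_{k=1}^{N-1}\nu_k\psi_k\phi_k^\top$ be a singular value decomposition with $\nu_k$ increasing, and let $\phi_0$ be the normalized constant vector. Then
$$2k/n\le\nu_k\le\min(\pi k/N,\,2).$$
Indeed, for $N$ consecutive dates $\nu_k=2\sin(\pi k/2N)$, and longer gaps decrease $\|Df\|_2$. Conversely, linear interpolation of $f$ to $[n]$, constant beyond the ends, preserves the sum of squared scaled differences and increases the norm. The min-max principle gives both bounds.

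Write $f_{(k)}=\phi_k^\top f$, $G=DX_I$ and $g_k=G^\top\psi_k$. The rows of $G$ are i.i.d. $\mathcal N(0,\Omega)$, and so are the $g_k$. The $u_{(k)}$ are i.i.d. standard normal, and $f_{(k)}=g_k^\top\delta/\nu_k$ for $k\ge1$. For any fixed weights $\phi_t$ summing to zero,
$$\mathbb E\Big[\sum_t\phi_tu_t\sum_t\phi_tx_t\Big]=\sum_{i<t}\phi_i\phi_t\,\Omega b=-\tfrac12\|\phi\|_2^2\,\Omega b.\tag{A.1}$$

**Lemma A.1.** *Let $I$ be admissible and fix a unit vector $\omega\in\mathbb R^p$. Put $\|\delta\|_*=\min_{x\in\mathbb R}(\|\delta-x\omega\|_1+|x|)\le\|\delta\|_1$. With probability $1-O(n^{-10})$, the following hold for all $\delta$ and all sequences $f_t=\mathrm{const}+x_t^\top\delta$.*

*(a) All $|u_t|$, $|u_{(k)}|$, $|g_{kj}|$ and $|g_k^\top\omega|$ are $\lesssim\sqrt L$, and $|f_t-f_{t'}|\lesssim\sqrt{L|t-t'|}\,\|\delta\|_*$ on $[n+1]$. Hence, if $m$ dates of $I$ lie within distance $m$ of $t$,*
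$$f_t^2\lessapprox\|f\|_I^2/m+m\|\delta\|_*^2.\tag{A.2}$$

*(b) For every $m<N$,*
$$\Big|\Big\{\sum_{k\le m}(g_k^\top\delta)^2\Big\}^{1/2}-\sqrt m\|\Omega^{1/2}\delta\|_2\Big|\lesssim\sqrt L\|\delta\|_*.$$

*(c) For $L\le\ell\le n$, we have the restricted eigenvalue and deviation bounds*
$$\|\delta\|_2\lesssim\frac{\sqrt\ell}n\|f\|_I+\sqrt{L/\ell}\,\|\delta\|_*,\tag{RE}$$
$$|\langle u,f\rangle_I|+|\langle\widetilde u,f\rangle_I|\lesssim\sqrt\ell\,\|f\|_I+n\sqrt{L/\ell}\,\|\delta\|_*.\tag{DB}$$

*(d) $\|v\|_2\lesssim\|G^\top v\|_\infty$ for all $v$. Every $z\in\mathbb R^{N-1}$ equals $G\eta$ for some $\eta$ with $\|\eta\|_1\lesssim\|z\|_2$.*

*(e) $1\lesssim w_j\lesssim L$ for all $j$, and $w_j\lesssim1$ for at least $n^{1+\zeta/2}$ indices.*

*(f) For every $\lambda>0$, the LASSO fit satisfies*
$$\sum_{k\ge1}r_{(k)}^2/\nu_k^2\lessapprox\lambda^2,\qquad|r^\top X_I\omega|\lessapprox n+\sqrt{\lambda n\|f\|_I}.$$

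**Lemma A.2.** *Let $V$ be a random fold and $I=[n]\setminus V$. For $t\in V$, let $A_t$ and $B_t$ be the sums $\sum H^2$ and $\sum U^2$ for the smoother at date $t$ based on $I$. Uniformly over $\kappa\ge\kappa_0>0$, their averages over $V$ converge in probability to $A$ and $B$, and $d_I(\kappa)$ converges in probability to $d$.*

### A.2 Preparatory Propositions

We work on the event of Lemma A.1 for the finitely many sets and vectors $\omega$ involved. For a large constant $C_1$, put
$$\ell_*=sL^4,\qquad\ell_\lambda=\max(\ell_*,\,C_1n^2L/\lambda^2),\qquad\lambda_*=n\sqrt{C_1L/\ell_*}.$$
Let $\lambda^\circ$ be the largest grid point not exceeding $\lambda_*$.

**Proposition A.1.** *Suppose $\ell_\lambda\le n$, and consider the fit on an admissible $I$.*

*(a) If $\lambda\le\lambda_*$, then $\|f\|_I^2+\lambda\|\delta\|_1+n\|\delta\|_2\lesssim\ell_\lambda$.*

*(b) For an admissible $V$, $|\langle u,f\rangle_V|+n\|\delta\|_2\lesssim\ell_\lambda+\sqrt{\ell_\lambda}\|f\|_V$.*

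*Proof.* The KKT conditions give
$$\|f\|_I^2+\lambda_I\|\delta\|_w\le\langle u,f\rangle_I+2\lambda_I\|\delta_{\mathcal S}\|_w.$$
Apply (DB) with $\ell_\lambda$. For large $C_1$ its last term is absorbed on the left, so
$$\|f\|_I^2+\lambda\|\delta\|_1\lesssim\ell_\lambda+\lambda L\sqrt s\|\delta\|_2.\tag{A.3}$$
On either set $J\in\{I,V\}$, (RE) with $\ell_*$ gives $L\sqrt s\|\delta\|_2\lesssim sL^3\|f\|_J/n+L^{-1/2}\|\delta\|_1$. Therefore
$$\|f\|_I^2+\lambda\|\delta\|_1\lesssim\ell_\lambda+\lambda sL^3\|f\|_J/n.$$
For (a), take $J=I$, use $\lambda sL^3/n\lesssim\sqrt{\ell_*}$, and then apply (RE) with $\ell_\lambda$. For (b), $J=V$ gives $n\sqrt{L/\ell_\lambda}\|\delta\|_1\lesssim\ell_\lambda+\sqrt{\ell_\lambda}\|f\|_V$. Insert this in (DB) and (RE) on $V$. ∎

The next proposition transfers accuracy from a training set to the full sample. It allows the two fits to have very different weights.

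**Proposition A.2.** *If $\lambda\ge\lambda_*$ and the fit on an admissible $I$ has $\|\delta\|_2\lessapprox s/n$, then the fit on $[n]$ at $\lambda$ satisfies the bounds of Theorem 3.*

*Proof.* Choose a deterministic $\varrho=sL^C/n$ such that the fit on $I$ has $\|\delta\|_2\le\varrho/L$. If $\|\beta^*\|_2\le\varrho$, set $\bar s=0$ and $\mathcal B=\emptyset$. Otherwise define $\vartheta$ by $\sum_j\min(\beta_j^{*2},\vartheta^2)=\varrho^2$, and set
$$\bar s=\varrho^2/\vartheta^2\ge1,\qquad\mathcal B=\{j:|\beta_j^*|>\vartheta\}.$$
In both cases $|\mathcal B|\le\bar s$ and $\|\beta^*_{\mathcal B^c}\|_2\le\varrho$. Take $\omega$ parallel to $\beta^*_{\mathcal B^c}$. For either fit put $\Delta=\widehat\beta-\beta^*_{\mathcal B}$, so that $\|\delta\|_*\le\|\Delta\|_1+\varrho$.

Define $m=(\varrho n^2/\lambda)^{2/3}$ and $F=\lambda m/n$. Then
$$F^2=\lambda\varrho\sqrt m,\qquad F^{3/2}=\varrho\sqrt{\lambda n},\qquad F\sqrt m=n\varrho.$$
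Since $\lambda\ge\lambda_*$, we also have $m\lessapprox s$, $n^2/\lambda^2\lessapprox m$ and $n\varrho\lessapprox F^2$.

For either fit, with norms taken over its own sample, the KKT conditions give
$$\|f\|^2+\lambda_I\|\Delta\|_w\le\langle u,f\rangle+r^\top X_I\beta^*_{\mathcal B^c}+2\lambda_I\|\delta_{\mathcal B}\|_w.$$
Use (DB) with $\ell_*$, Lemma A.1(f) and Young's inequality to obtain
$$\|f\|^2+\lambda\|\Delta\|_1\lessapprox F^2+\lambda\sqrt{\bar s}\,\|\delta\|_2.\tag{A.4}$$

*Step 1: the fit on $I$ forces $\bar s\lessapprox m$.* Assume $\bar s\ge1$. By (A.4), $\|f\|^2\lessapprox F^2(1+\sqrt{\bar s/m})$. Let $z_j=\mathrm{sign}(\beta_j^*)\min(\beta_j^{*2}/\vartheta^2,1)$, so that $\|z\|_1=\bar s$ and $\|z\|_2\le\sqrt{\bar s}$.

If $\widehat\beta_j$ does not have the sign of $\beta_j^*$, then $|\delta_j|\ge|\beta_j^*|$. Such coordinates carry at most $\|\delta\|_2^2/\vartheta^2\le\bar s/L^2$ of $\|z\|_1$. The KKT conditions and Lemma A.1(e) therefore give $r^\top X_Iz\gtrsim\lambda\bar s$. Lemma A.1(f) in the direction $z$ now yields
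$$\bar s\lessapprox n^2/\lambda^2+n\|f\|/\lambda\lessapprox m\{1+(\bar s/m)^{1/4}\}.$$
Hence $\bar s\lessapprox m$.

*Step 2: the fit on $[n]$.* If $\bar s=0$ and $\widehat\beta=0$, then $\|\delta\|_*\le\varrho$, and the bounds follow from Lemma A.1(a). In all other cases $1\lessapprox m$. For $\bar s\ge1$ this is Step 1. For $\bar s=0$, a nonzero solution requires
$$\lambda\lesssim\Big\|\sum_{k\ge1}g_ky_{(k)}/\nu_k\Big\|_\infty\lessapprox n+n^2\varrho.$$

Apply (RE) with $\ell=L^{C'}m$ in (A.4), taking $C'$ large enough to absorb the term in $\|\Delta\|_1$. We get $\|f\|\lessapprox F$ and $\|\delta\|_*\lessapprox\varrho\sqrt m$. Here $F\lessapprox s$, and (RE) gives $\|\delta\|_2\lessapprox\varrho$. The $L_1$ bound follows from (A.3). Finally, (A.2) with a window of $\lceil n/\ell\rceil$ dates gives $f_{n+1}^2\lessapprox n\varrho^2$. ∎

**Proposition A.3.** *For an admissible $I$, w.p.a.1, $\min(\ell_\lambda,n)\lessapprox1+n\|\delta\|_2$ for all $\lambda\in\Lambda$ with $\lambda\le\lambda_*$.*

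*Proof.* Put $\ell=\min(\ell_\lambda,n)$. We first show that $\|\widehat\beta\|_0\le L^2\ell$. This is trivial if $\ell=n$. Otherwise (DB) and Proposition A.1(a) give $|\langle\widetilde u,f\rangle_I|\lesssim\ell$ with probability $1-O(n^{-10})$.

Let $\mathcal A$ be the event in Lemma A.1(d) and (e), which depends only on $(e_t)$. On $\mathcal A$ we have $\|r\|_I\lessapprox\lambda$ by the proof of part (f), so $\|f\|_I\lessapprox\|u\|_I+n$. The degrees of freedom formula, conditional on $(e_t)$, gives
$$(1-\rho^2)\,\mathbb E[\|\widehat\beta\|_01_{\mathcal A}]\le\mathbb E[\langle\widetilde u,f\rangle_I1_{\mathcal A}]\lesssim\ell.$$
Markov's inequality and $|\Lambda|\lesssim L$ prove the sparsity bound. It implies $\|\delta\|_1^2\lessapprox\ell\|\delta\|_2^2$.

Let $m=\lfloor\ell/L^{C'}\rfloor$ with $C'$ large. If $m<L^2$ there is nothing to prove. Otherwise, summing over $m<k\le2m$, we have $\sum u_{(k)}^2\ge m/2$ w.p.a.1. Lemma A.1(f) gives $\sum r_{(k)}^2\lessapprox m^2\lambda^2/n^2\lessapprox m^2/\ell$, so $\sum r_{(k)}^2\le m/8$ for large $C'$. Thus $\sum f_{(k)}^2\gtrsim m$. By Lemma A.1(b),
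$$m^3/n^2\lesssim\sum_{k\le2m}(g_k^\top\delta)^2\lesssim m\|\delta\|_2^2+L\|\delta\|_1^2\lessapprox\ell\|\delta\|_2^2.$$
This gives $\ell\lessapprox n\|\delta\|_2$. ∎

### A.3 Proofs of Results in Main Text

**Proof of Theorem 1.** Restrict $\kappa$ to the net $\{\kappa_0(1+1/L)^j\}\cap[\kappa_0,n^{R+1}]$, which has $O(L^2)$ points. For fixed $\kappa$, every event used below fails with probability smaller than any power of $1/L$. All of them therefore hold simultaneously on the net w.p.a.1. Put $\epsilon=L^{-1/3}$.

*Step 1: the reference fit.* Let $h=D\mu$. The first order conditions of (3) are
$$h=SD(u+\widehat d\xi),\qquad r^\kappa=D^\top h/\kappa,\qquad(Gb)^\top h=0.\tag{A.5}$$
For $b\ne0$ they give $\widehat d=-(D\xi)^\top SDu/(D\xi)^\top SD\xi$. By (A.1) and Hanson–Wright,
$$\widehat d=d_I+O(n^{-1/3}),\tag{A.6}$$
$$\|h\|_2^2=(1-\rho^2d_I)\,\mathrm{tr}(S^2DD^\top)+\rho^2d_I^2\,\mathrm{tr}(S^2)+O(n^{2/3}).\tag{A.7}$$
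The number $2d_I$ averages the $\nu_k^2$ with decreasing weights, and their plain average is at most 2. Hence $d_I\le1$. Since $\nu_k\asymp k/n$,
$$d_I\asymp\min(\sqrt\kappa,1),\qquad\|h\|_2^2\asymp n\min(\kappa^{3/2},1),\tag{A.8}$$
with constants free of $\kappa_0$ for large $n$.

Write $e_t=(b^\top e_t)\Omega b/\rho^2+\widetilde e_t$, with $\widetilde e_t=e_t$ if $b=0$. Let $\bar\mu$ be the mean of $\mu$. Apart from (A.5) and (A.6), the error bounds use only the following facts about $u$:
$$\begin{gathered}h\text{ is independent of }(\widetilde e_t),\qquad\|h\|_2\asymp\sqrt n,\qquad\|\mu-\bar\mu\|_I\lessapprox n,\\ \|h\|_2/(\kappa\sqrt n)\text{ exceeds any given constant at }\kappa=\kappa_0\text{ if }\kappa_0\text{ is small.}\end{gathered}\tag{A.9}$$

*Step 2: matching $\lambda$ and $\kappa$.* Let $\widetilde\sigma_j^2=\mathrm{var}(\widetilde e_{tj})$. Because $\mathrm{tr}\{\Omega-\mathrm{var}(\widetilde e_t)\}\lesssim1$, all but boundedly many $\widetilde\sigma_j$ are $\gtrsim1$. With $\bar\Phi$ the standard normal tail, define $\tau$ by
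$$\sum_j2\bar\Phi(\tau w_j/\widetilde\sigma_j)=n.$$
Put $\theta_j=\tau w_j$ and $\|\eta\|_\theta=\sum_j\theta_j|\eta_j|$. Lemma A.1(e) and $p\le n^{1/\zeta}$ give $\tau\asymp\sqrt L$.

After the unpenalized terms in (3) are partialled out, $h$ is a ridge estimator with penalty $1/\kappa$. Thus $\|h\|_2$ increases in $\kappa$ and $\|h\|_2/\kappa$ decreases. For small $\kappa_0$, each $\lambda$ in the stated range therefore has a net point with
$$\varpi:=\frac{\lambda_I\kappa}{\tau\|h\|_2}=1+O(1/L).$$
Together with (A.8), this proves (4).

*Step 3: decoupling.* Let $v=h/\|h\|_2$, $g=G^\top v$ and $\Pi=\mathrm{Id}-vv^\top$. By (A.5), $g$ involves only the $\widetilde e$ component of $G$. Conditional on $(b^\top e_t,u_t)_t$, it is $\mathcal N(0,\mathrm{var}(\widetilde e_t))$ and independent of $\Pi G$. Draw an independent copy $g^\circ$ and set $G^\circ=\Pi G+vg^{\circ\top}$. Then $G^\circ$ has the law of $G$ and is independent of $g$.

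For Plasso set $w_j^\circ=1$. For Slasso, $w_j^2=\frac L{nN}\sum_kg_{kj}^2/\nu_k^2$. Define $w_j^\circ$ by the same formula, with $G^\circ$ in place of $G$ and with $k\le\sqrt n$. Truncation changes $w_j$ by $\lessapprox n^{-1/4}$. Replacing $G$ changes it by at most
$$\sqrt{\frac L{nN}}\;|g_j^\circ-g_j|\;\frac{\|\mu-\bar\mu\|_I}{\|h\|_2}\lessapprox n^{-1/2},$$
where $g_j$ now denotes the $j$th entry of $g$. The thresholds $\theta^\circ$ computed from $w^\circ$ thus satisfy $\theta_j^\circ=\{1+O(1/L)\}\theta_j$.

Put $\mathsf N(x)=\sum_j\Pr(|g_j|>x\theta_j^\circ\mid G^\circ)$, so that $\mathsf N(1)=n$. Then
$$\mathsf N(1+\epsilon^2)\le ne^{-cL^{1/3}},\qquad\mathsf N(1-\epsilon^2)\ge ne^{cL^{1/3}},\qquad\mathsf N(1-2\epsilon)\le ne^{C\epsilon L}.\tag{A.10}$$
The first two bounds hold because $\theta_j^\circ\gtrsim\sqrt L$ and $\bar\Phi(x)e^{x^2/2}$ decreases. For the third, indices with $\theta_j^\circ/\widetilde\sigma_j>C\sqrt L$ contribute at most one in total. For the others, use that $x\bar\Phi(x)e^{x^2/2}$ increases.

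*Step 4: three geometric facts.* Let $J=\{j:|g_j|>(1-\epsilon)\theta_j\}$. We claim that some $\eta^\circ$ satisfies
$$G\eta^\circ=h,\qquad\|\eta^\circ\|_\theta\le(1+3\epsilon^2)\|h\|_2,\tag{A.11}$$
and that every $\eta$ satisfies
$$g^\top\eta\le(1+2\epsilon^2)\|\eta\|_\theta-\epsilon\|\eta_{J^c}\|_\theta+\sqrt n\|\eta\|_2/L,\tag{A.12}$$
$$\sqrt n\|\eta\|_2\lesssim\|\Pi G\eta\|_2+\sqrt\epsilon\,\|\eta\|_\theta+\|\eta_{J^c}\|_\theta.\tag{A.13}$$

For (A.11), condition on $G^\circ$. Let $z_j=\mathrm{sign}(g_j)\{|g_j|-(1-\epsilon^2)\theta_j^\circ\}_+$ and $m=\mathsf N(1-\epsilon^2)$. Since $\theta_j^\circ\lessapprox1$, normal tail bounds give $m\lessapprox\mathbb E\|z\|_2^2$. Gaussian concentration then gives $m\lessapprox\|z\|_2^2$. As $\mathbb Ez=0$, the Poincaré inequality gives
$$\mathbb E\|G^\circ z\|_2^2\lesssim\sum_j\|G^\circ_{\cdot j}\|_2^2\Pr(z_j\ne0)\lesssim nm.$$
Also $g^\top z=(1-\epsilon^2)\|z\|_{\theta^\circ}+\|z\|_2^2$ and $Gz=v\,g^\top z+\Pi G^\circ z$. Hence $\eta^1=\|h\|_2z/g^\top z$ has $\|\eta^1\|_\theta\le(1+2\epsilon^2)\|h\|_2$. By Markov's inequality and (A.10),
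$$\|G\eta^1-h\|_2\le\|h\|_2\|G^\circ z\|_2/\|z\|_2^2\le\|h\|_2e^{-c'L^{1/3}}.$$
Lemma A.1(d) removes this remainder at negligible cost.

For (A.12), the vector with entries $\{|g_j|-(1+\epsilon^2)\theta_j^\circ\}_+$ has expected squared norm $\lesssim\mathsf N(1+\epsilon^2)$. Its norm is therefore at most $\sqrt n/L$. Now split $g^\top\eta$ over $J$ and $J^c$.

For (A.13), note that $J\subset J^\circ:=\{j:|g_j|>(1-2\epsilon)\theta_j^\circ\}$, and that $|J^\circ|\le ne^{C\epsilon L}$ by Markov's inequality. For a fixed index set $\mathcal J$ of at most this size, let $T_{\mathcal J}$ be the unit ball of the norm
$$\sqrt n\|\eta\|_2/L+\sqrt{\epsilon L}\|\eta\|_1+\sqrt L\|\eta_{\mathcal J^c}\|_1.$$
Take any centered Gaussian vector with bounded variances. Clip it at $C'\sqrt{\epsilon L}$ on $\mathcal J$ and at $C'\sqrt L$ elsewhere. For large $C'$, the remainder has expected squared norm at most $n/L^2$. Thus $T_{\mathcal J}$ has Gaussian width $O(1)$, and its radius is at most $L/\sqrt n$.

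The rows $\psi_k^\top G^\circ$ with $k>\sqrt n$ are independent of $J^\circ$. The matrix deviation inequality on $T_{J^\circ}$ therefore gives
$$\sqrt n\|\eta\|_2\lesssim\|G^\circ\eta\|_2+\sqrt{\epsilon L}\|\eta\|_1+\sqrt L\|\eta_{J^c}\|_1.$$
Moreover $\|G^\circ\eta\|_2\le\|\Pi G\eta\|_2+|g^{\circ\top}\eta|$. Since $g^\circ$ is independent of $J$, Gaussian concentration gives $\sup_{T_J}|g^{\circ\top}\eta|\lesssim1$. With $\theta_j\gtrsim\sqrt L$, this proves (A.13).

*Step 5: comparison of objectives.* Put $\widehat\eta=\delta+\widehat db$ and $\widehat\mu=f+\widehat d\xi$. Then $D\widehat\mu=G\widehat\eta$ and $r=r^\kappa-(\widehat\mu-\mu)$. By (A.11), the coefficient $\beta^*-\widehat db+\eta^\circ$ has residual $r^\kappa$ for a suitable intercept. Compare its objective with the LASSO minimum and use (A.5):
$$\frac{\kappa\|\widehat\mu-\mu\|_I^2}{2\|h\|_2}+\varpi\|\widehat\eta\|_\theta-g^\top\widehat\eta\le\varpi\big(\|\eta^\circ\|_\theta+2\|\widehat\eta_{\mathcal S}\|_\theta+2|\widehat d|\|b\|_\theta\big)-\|h\|_2.$$
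By Assumption 2, the right side is $\lesssim\epsilon^2\sqrt n(1+\|\widehat\eta\|_2)$.

Let $T_1,T_2,T_3$ denote $\|\widehat\mu-\mu\|_I$, $\|\widehat\eta\|_\theta$ and $\|\widehat\eta_{J^c}\|_\theta$, each divided by $\sqrt n$. Since $g^\top\widehat\eta=v^\top D\widehat\mu\le\|h\|_2+2\sqrt nT_1$, we get $T_2\lesssim1+\epsilon^2\|\widehat\eta\|_2$. Then (A.12) gives
$$T_1^2+\epsilon T_3\lesssim\epsilon^2(1+\|\widehat\eta\|_2).$$
Finally $\Pi G\widehat\eta=\Pi D(\widehat\mu-\mu)$, so (A.13) gives
$$\|\widehat\eta\|_2\lesssim T_1+\sqrt\epsilon\,T_2+T_3\lesssim\sqrt\epsilon\,(1+\|\widehat\eta\|_2).$$
Thus $\|\widehat\eta\|_2\lesssim\sqrt\epsilon$, $T_1\lesssim\epsilon$ and $T_2\lesssim1$. With (A.6), these are the stated bounds. ∎

**Proof of Proposition 1.** Fix a fold $V$ and let $I$ be its complement. A given run of $j$ dates lies in $V$ with probability at most $K^{-j}$. Hence, w.p.a.1, all gaps of $I$ are $O(L)$, and their squares sum to at most $nL^{1/6}$.

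Let $\mathcal I$ denote linear interpolation from $I$ to $[n]$, constant beyond the ends. In the notation of the preceding proof,
$$u_t-f_t=(u+\widehat d\xi-\mathcal I\mu)_t-\{\mathcal I(r^\kappa-r)\}_t-(x-\mathcal Ix)_t^\top\widehat\eta.\tag{A.14}$$

*First term.* The sequence $\mathcal I\mu$ is the Kalman smoother applied to $u+\widehat d\xi$. By (A.6) we may replace $\widehat d$ by $d_I$. The resulting Gaussian vector has covariance of operator norm $\lessapprox1$, by (A.5) and the gap bound. By (A.1), its variance at $t\in V$ is
$$(1+A_t)(1-\rho^2d_I)+\rho^2d_I^2B_t.$$
Hanson–Wright and Lemma A.2 show that its mean square over $V$ is $1+\Psi(\kappa)+o_p(1)$, uniformly on the net.

*Third term.* Split $x-\mathcal Ix$ into the parts driven by $b^\top e_t$ and by $\widetilde e_t$. The first part contributes a multiple $O(\|\widehat\eta\|_2)$ of $\xi-\mathcal I\xi$. The second is independent of $(G,\xi,u)$, which determines $\widehat\eta$. By Gaussian concentration, the squared norm of this term is $\lesssim nL^{1/6}\|\widehat\eta\|_2^2=o(n)$, uniformly on the grid.

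*Second term.* Its squared norm is $\lesssim\sum_I\gamma_t(r^\kappa_t-r_t)^2$, where $\gamma_t$ is the longer gap adjacent to $t$. By Theorem 1, the dates with $\gamma_t\le5\sqrt L$ contribute $O(nL^{-1/6})$. We handle the other dates by a coupling.

Generate the folds by labelling the dates independently and uniformly. Then move randomly chosen dates from the overfull folds, at random, to the underfull ones. By symmetry the resulting partition is uniform, and w.p.a.1 at most $n^{2/3}$ dates move.

Cut $[n]$ into cells of length between $\sqrt L$ and $2\sqrt L$. Call a cell empty if it has no training date under the independent labels. Construct $I'$ from these labels by redrawing each empty cell conditionally on being nonempty. Then $I'$ has gaps $O(\sqrt L)$ and is independent of the set of empty cells.

Let $\mathcal R$ be the set of dates within distance $CL$ of an empty cell or a moved date. It contains $I\triangle I'$ and all $t\in I$ with $\gamma_t>5\sqrt L$. Given $I'$ and the data, the probability that a given date lies in $\mathcal R$ and at most $n^{2/3}$ dates move is at most $e^{-c\sqrt L}$.

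Let $f',r',\delta'$ refer to the fit on $I'$ at the same $\lambda$. Decomposition (A.14), applied to each fit, gives $\|r\|_{[n]}^2+\|r'\|_{[n]}^2\lessapprox n$. By Markov's inequality, uniformly on the grid,
$$|\mathcal R|+\|r'\|_{\mathcal R}^2\le ne^{-c'\sqrt L}.$$
Subtract the two sets of KKT conditions and multiply by $\delta-\delta'$. Monotonicity of the subgradient gives
$$\|f-f'\|_I^2\le\|r'\|_{\mathcal R}\|f-f'\|_{[n]}+\|\lambda_Iw-\lambda_{I'}w'\|_\infty\|\delta-\delta'\|_1.$$
Since $\max|x_{tj}|\lessapprox\sqrt n$, we have $\|w-w'\|_\infty\lessapprox|\mathcal R|/n$. The last term is thus $\lessapprox|\mathcal R|$, and $\|r\|^2_{I\cap\mathcal R}\le ne^{-c''\sqrt L}$ follows. Also $\|r^\kappa\|_\infty\lessapprox1$ by (A.5). The long gaps therefore contribute $o(n)$.

Summing over the folds proves the proposition. ∎

**Proof of Proposition 2.** Let $\kappa/P_t$ be the variance of the one-sided predictor of the level at $t$ from earlier observations. Let $Z_t/P_t^2$ be the sum of its squared weights. The Kalman recursions are
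$$P_{t+1}=\frac{P_t+\kappa\iota_t}{1+P_t+\kappa\iota_t},\qquad Z_{t+1}=\frac{Z_t+\kappa^2\iota_t}{(1+P_t+\kappa\iota_t)^2}.\tag{A.15}$$
These sequences are stationary, and $(P_t,Z_t)$ is independent of $\iota_t$. If $(P,Z)$ and $(P',Z')$ are independent copies for the two sides of date 0, then
$$\Gamma=\frac\kappa{P+P'},\qquad A=\mathbb E\frac{Z+Z'}{(P+P')^2}.$$
Define $\bar P\in(0,1)$ by $\bar P^2/(1-\bar P)=q\kappa$. Jensen's inequality in (A.15) gives $\mathbb EP\le\bar P$. A second application gives
$$\mathbb E\frac\Gamma{1+\Gamma}\ge\frac\kappa{\kappa+2\bar P},\qquad\text{and hence}\qquad d\le\bar P.\tag{A.16}$$

(a) The variance $Q_t=\kappa/P_t$ satisfies $Q_{t+1}=Q_t+\kappa-\iota_tQ_t^2/(1+Q_t)$. Taking expectations and using Jensen's inequality, $(\mathbb EQ)^2/(1+\mathbb EQ)\le\kappa/q$. Also $\mathbb E\Gamma\le\mathbb EQ/2$. Together with (A.16), this shows that $\mathbb E\Gamma$ and $\mathbb E\{\Gamma/(1+\Gamma)\}$ are both asymptotic to $\frac12\sqrt{\kappa/q}$. Thus $d\sim\sqrt{q\kappa}$.

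Optimality of the smoother gives $\mathbb E\Gamma(\kappa')\le A(\kappa)+\kappa'B(\kappa)$, with equality at $\kappa'=\kappa$. Take $\kappa'=(1\pm x)\kappa$, let $\kappa\downarrow0$, and then let $x\downarrow0$. This yields
$$B\sim\frac1{4\sqrt{q\kappa}},\qquad A\sim\frac14\sqrt{\kappa/q},$$
which proves (a).

(b) We use the identity
$$(1-d)(x-y)^2+d^2x^2-d(x^2-y^2)=\{(1-d)x-y\}^2.$$
Sum it along the sequence $\mathbb EU_j$ on each side of date 0, with $x$ the term nearer to that date. Since $U_0-U_{-1}=1$,
$$(1-d)\sum_t(\mathbb EH_t)^2+d^2\sum_j(\mathbb EU_j)^2\ge d\{(\mathbb EU_{-1})^2+(\mathbb EU_0)^2\}\ge d/2.$$
The weight $H_t$ vanishes unless $\iota_t=1$, so $(\mathbb EH_t)^2\le q\mathbb EH_t^2$. Hence $q(1-d)A+d^2B\ge d/2$. Put $\chi=1/(K-1)\le1/4$, so that $1/q=1+\chi$. Using $3q\rho^2\le1$ and $d\le\bar P$, we obtain
$$3\Psi\ge(2-\chi\bar P)A-\tfrac12(1+\chi)\bar P.\tag{A.17}$$

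We bound $A$ below in two ways. First, let $P_1^\dagger\ge\bar P$ solve $x^2/(1-x)=\kappa$. By (A.15), $P_t\le P_1^\dagger$. Each Kalman gain $k=\kappa/(P_t+\kappa)$ is therefore at least $P_1^\dagger$, and so at least $\bar P$. At a training date, the one-sided sum of squared weights is updated by $x\mapsto k^2+(1-k)^2x$. This map preserves the inequality $x\ge\bar P/(2-\bar P)$. The smoother is a convex combination of the two sides, so
$$A\ge\frac{\bar P}{2(2-\bar P)}.\tag{A.18}$$
This makes the right side of (A.17) strictly positive when $\bar P>2\chi$.

Second, take logarithms and expectations in the recursion for $Z_t$:
$$q\,\mathbb E\log(1+\kappa^2/Z)=2\,\mathbb E\log(1+P+\kappa\iota)\le-2\log(1-\bar P).$$
The integrand on the left is convex in $\log Z$. Hence $\exp(\mathbb E\log Z)\ge\kappa^2/\{(1-\bar P)^{-2/q}-1\}$. Jensen's inequality also gives $A\ge\exp(\mathbb E\log Z)/(2\bar P^2)$. Therefore
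$$A\ge\frac{(1+\chi)^2\bar P^2}{2\{(1-\bar P)^{-2\chi}-(1-\bar P)^2\}}.\tag{A.19}$$
The ratio $\{(1-x)^{-2\chi}-1-2\chi x\}/x^2$ increases in $x$ and in $\chi$. At $x=1/2$ and $\chi=1/4$ it equals $4\sqrt2-5<0.66$. For $\bar P\le2\chi$, the expression in braces in (A.19) is thus at most
$$2(1+\chi)\bar P-0.34\bar P^2<(1+\chi)\bar P(2-\chi\bar P),$$
because $\chi(1+\chi)\le5/16$. The right side of (A.17) is again strictly positive.

The larger of (A.18) and (A.19) extends continuously to $\bar P=1$. Compactness now gives a positive lower bound on $[\kappa_0,\infty)$. ∎

**Proof of Theorem 2.** For $\ell_\lambda\le n$, Proposition A.1(b) gives
$$\tfrac12\sum_k\|f\|_{V_k}^2-C\ell_\lambda\le\mathcal E(\lambda)\le2\sum_k\|f\|_{V_k}^2+C\ell_\lambda.\tag{A.20}$$

(a) At $\lambda^\circ$, Proposition A.1(a) gives $\|f\|_I^2\lessapprox s$ and $\|\delta\|_1\lessapprox s^{3/2}/n$. The gaps are $O(L)$, so Lemma A.1(a) gives $\|f\|_V^2\lessapprox\|f\|_I^2+n\|\delta\|_1^2\lessapprox s$. Thus $\mathcal E(\widehat\lambda)\le\mathcal E(\lambda^\circ)\lessapprox s$.

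For every fixed $M$, Propositions 1 and 2(b) give $\mathcal E(\lambda)\ge c_Mn$ w.p.a.1 for all grid points $\lambda\le M\sqrt{nL}$. Hence $\widehat\lambda/\sqrt{nL}\to\infty$ in probability, and $\ell_{\widehat\lambda}=o_p(n)$.

If $\widehat\lambda\le\lambda_*$, Proposition A.1(a) on $[n]$ proves the claim. Otherwise (A.20) gives $\|f\|_V^2\lessapprox s$ for each fold, and Proposition A.1(b) gives $\|\delta\|_2\lessapprox s/n$. Proposition A.2 and $s\le n^{1/2-\zeta}$ complete the argument.

(b) Choose a grid point in $[M_0\sqrt{nL},aM_0\sqrt{nL}]$ with $M_0$ large. By (4), each $\kappa_k\asymp M_0^{-4}$. Propositions 1 and 2(a) give $\mathcal E(\widehat\lambda)\le-cn$ w.p.a.1, which proves the bound on $\mathrm{CV}(\widehat\lambda)$.

For a sufficiently large $M$, (A.20) excludes $\widehat\lambda>M\sqrt{nL}$. Theorem 1 therefore applies to the full sample at $\widehat\lambda$, and
$$\|\delta\|_2\ge d_{[n]}(\kappa)\|b\|_2-o(1)\ge c.$$

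Comparing (3) with its value at zero and using (A.5), we have
$$\|u\|^2\ge\|r^\kappa\|^2+\|h\|_2^2/\kappa\ge(1+\kappa/4)\|r^\kappa\|^2.$$
Hence $\|f\|\ge\|u\|-\|r^\kappa\|-o(\sqrt n)\gtrsim\sqrt n$.

Finally, given $\mathcal D$, the covariance of $e_n$ is $\Omega-\Omega bb^\top\Omega\succeq(1-\rho^2)\Omega$. The conditional forecast error is therefore at least $1+(1-\rho^2)\delta^\top\Omega\delta\ge1+c$. ∎

**Proof of Theorem 3.** Fix a block $V=\{t_0,\dots,t_1-1\}$, and let $\bar e$ be the mean of $e_t$ over $V$. For $t_0\le t\le t_1$ write $f_t=l_t+W_t$, where
$$l_t=f_{t_0}+(t-t_0)\bar e^\top\delta,\qquad W_t=\sum_{t_0\le i<t}(e_i-\bar e)^\top\delta.$$
The variables $(e_t-\bar e,\widetilde u_t)_{t\in V}$ are independent of $(\delta,l,\bar e)$.

Conditionally on $(\delta,l,\bar e)$, $W$ is a Gaussian bridge whose covariance eigenvalues are of order $\|\delta\|_2^2n^2/k^2$. Thus $\|W\|_V\lessapprox n\|\delta\|_2$. Project on the first $\lceil L^2\rceil$ eigenvectors, and use Anderson's inequality and the chi-square lower tail. This gives
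$$n\|\delta\|_2\lessapprox\|f\|_V.\tag{A.21}$$

Next decompose
$$\langle u,f\rangle_V=\langle\widetilde u,f\rangle_V+b^\top\bar e\sum_Vf_t+\sum_Vb^\top(e_t-\bar e)\,l_t+\sum_Vb^\top(e_t-\bar e)W_t.$$
By normal tail bounds, the first two terms are $\lessapprox\|f\|_V$, and the third is $\lessapprox\|l\|_V\le\|f\|_V+\|W\|_V$. The fourth is a bilinear form in $(b^\top e_t)_V$ and $(\delta^\top e_t)_V$. Its matrix has trace $-(|V|-1)/2$ and Frobenius norm at most $n$, so it is $\lessapprox n\|\delta\|_2$. Hence $|\langle u,f\rangle_V|\lessapprox\|f\|_V$. Simultaneously on the grid, w.p.a.1,
$$\tfrac12\sum_k\|f\|_{V_k}^2-L^C\le\mathcal E(\lambda)\le2\sum_k\|f\|_{V_k}^2+L^C.$$

At $\lambda^\circ$, Proposition A.1(a) gives $\|f\|_I^2\lessapprox s$, $\|\delta\|_1\lessapprox s^{3/2}/n$ and $\|\delta\|_2\lessapprox s/n$. Apply (A.2) with $m=\lceil n/(Ks)\rceil$. At each of $t_0,t_1$ that borders training data, this gives $|f_t|\lessapprox s/\sqrt n$.

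For an interior block, both ends of $l$ are thereby controlled. For the first or last block, $\bar e$ is independent of $\delta$, so $n|\bar e^\top\delta|\lessapprox\sqrt n\|\delta\|_2\lessapprox s/\sqrt n$. In all cases $\|f\|_V\lessapprox s$. Therefore $\mathcal E(\widehat\lambda)\le\mathcal E(\lambda^\circ)\lessapprox s^2$.

By (A.21), every training fit at $\widehat\lambda$ has $\|\delta\|_2\lessapprox s/n$. If $\widehat\lambda\ge\lambda_*$, apply Proposition A.2. Otherwise Proposition A.3 gives $\ell_{\widehat\lambda}\lessapprox s$. The bounds then follow from Proposition A.1(a) on $[n]$ and from (A.2) with $m=\lceil n/s\rceil$. ∎

### A.4 Proofs of Lemmas

**Proof of Lemma A.1.** The unit ball of $\|\cdot\|_*$ is the convex hull of $\pm\omega$ and the signed coordinate vectors. Part (a) follows from normal tails and a union bound. The ball has Gaussian width $O(\sqrt L)$, so (b) follows from the matrix deviation inequality.

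(c) For (RE), use (b) with $m=\min(\lceil\ell\rceil,N-1)$, together with $\sum_{k\le m}(g_k^\top\delta)^2\le\nu_m^2\|f\|_I^2$.

For (DB), the frequencies $k\le\ell$ contribute $\lesssim\sqrt\ell\|f\|_I$. The others contribute $z^\top\delta$, where $z=\sum_{k>\ell}u_{(k)}g_k/\nu_k$. By (A.1), $\|\mathbb Ez\|_2\lesssim n$. Hanson–Wright at each extreme point of the unit ball gives
$$|(z-\mathbb Ez)^\top\delta|\lesssim n\sqrt{L/\ell}\,\|\delta\|_*.$$
Now bound $n\|\delta\|_2$ by (RE). The argument for $\widetilde u$ is the same, with $\mathbb Ez=0$.

(d) Since $p/n\to\infty$, the smallest singular value of $G$ is $\gtrsim\sqrt p$. This gives the first claim. The minimum Euclidean norm solution of $G\eta=z$ gives the second.

(e) Only Slasso needs an argument. Here $w_j^2\asymp L\sum_kg_{kj}^2/k^2$. The upper bound follows from (a). The lower bound follows from $\sum_{k\le CL}g_{kj}^2\gtrsim L$, which holds for all $j$ when $C$ is large.

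Let $m=\lceil cL\rceil$. The event that $|g_{kj}|\le k/m$ for all $k\le m$ has probability at least $e^{-Cm}$. The sum over $k>m$ is independent of this event and has mean $O(1/m)$. For small $c$, we thus have $\Pr(w_j\le C')\ge n^{-\zeta/4}$ for some constant $C'$.

The Euclidean norm of the vector with entries $(C'+1-w_j)_+$ is $O(\sqrt L)$-Lipschitz in $G$. Its second moment is at least $n^{1+3\zeta/4}$. Gaussian concentration gives the stated count.

(f) Write $r=D^\top v$. Then $\|v\|_2^2=\sum_kr_{(k)}^2/\nu_k^2$ and $X_I^\top r=G^\top v$. The KKT conditions with (d) and (e) give $\|v\|_2\lessapprox\lambda$. Split the frequencies at any $\ell>0$, and use $r=u-f$ above $\ell$:
$$|r^\top X_I\omega|\lessapprox\sum_k|r_{(k)}|/\nu_k\lessapprox\lambda\sqrt\ell+n+n\|f\|_I/\sqrt\ell.$$
Minimizing over $\ell$ proves the claim. ∎

**Proof of Lemma A.2.** Let $\Gamma_t$ be the smoother variance at date $t$ when that date is not used. The hat matrix $(\mathrm{Id}+D^\top D/\kappa)^{-1}$ has diagonal entries $\Gamma_t/(1+\Gamma_t)$ and trace $1+\mathrm{tr}(S)$. Hence
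$$2d_I(\kappa)=\frac{\sum_I\kappa/(1+\Gamma_t)}{\sum_I\Gamma_t/(1+\Gamma_t)-1}.$$
Since $P_t\le1$, we have $\Gamma_t\ge\kappa/2$. All summands are therefore bounded, and those in the denominator are bounded away from zero.

Each training date multiplies the earlier filter weights by at most $1/(1+\kappa_0)$. The recursion (A.15) for $P_t$ is 1-Lipschitz, and it contracts by at least the same factor at each training date. The gaps have geometric tails, and $B_t$ is bounded by a geometrically weighted sum of neighboring gaps.

Consequently, each of the four summands in question can be replaced by its value computed from the labels within distance $m$ of $t$. The expected average error tends to zero as $m\to\infty$, uniformly in $n$ and with the supremum over $\kappa\ge\kappa_0$ inside the expectation. The same holds for i.i.d. labels on $\mathbb Z$.

For fixed $m$, the truncated quantities are uniformly bounded functions of finitely many label patterns. The frequencies of these patterns converge in probability to their Bernoulli$(q)$ probabilities. Let $n\to\infty$ and then $m\to\infty$. ∎
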